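\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\Ki}{\mathcal{I}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sV}{\mathrm{sVec}}
\newcommand{\red}{\mathrm{red}}
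\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{The Kirby elements of a finite ribbon category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Virelizier gave a sufficient condition, in terms of the Hopf structure of the coend, for a morphism to be a Kirby
element. We prove a converse for all finite ribbon categories over an algebraically closed field of characteristic
zero: every Kirby element has the same link invariant as one satisfying his condition. We also give a necessary and
sufficient criterion for being a Kirby element. For a fusion category, it describes the Kirby elements as an explicit
finite union of linear subspaces. The converse fails in every characteristic $p\geq5$.
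\end{abstract}
\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

The 3-manifold invariants of Reshetikhin--Turaev \cite{RT}, Hennings \cite{He} and Lyubashenko \cite{Ly} are all
computed from a surgery link by giving the same colour to each component. The colour is chosen so that handle slides do
not change the result. The purpose of this paper is to find all the colours with this property.

Let $\cc$ be a ribbon category with coend $A$. A morphism $\al\colon\un\to A$ assigns a scalar $\tau_\cc(L;\al)$ to a
framed link $L$, and Virelizier \cite{Vi} calls $\al$ a \emph{Kirby element} if this scalar is invariant under isotopies
and handle slides. His main theorem \cite[Theorem 2.5]{Vi} exhibits a set $\Ki(\cc)$ of Kirby elements, defined by one
linear and one quadratic equation in the Hopf algebra $A$. He leaves open the determination of all Kirby elements.
Related sufficient conditions are due to Bobtcheva--Messia \cite{BM} and Brugui\`eres--Virelizier \cite{BV}, and
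uniqueness results are known for the Kauffman bracket \cite{BHMV}. We know of no general converse. The difficulty is that
the definition tests $\al$ only against links coloured by $\al$ itself, so that contributions can cancel.

We prove that, when $\cc$ is a finite ribbon category in characteristic zero, \emph{every Kirby element of $\cc$ has the
same link invariant as an element of $\Ki(\cc)$} (Theorem~\ref{main}). The category need not be semisimple, unimodular or
factorizable, and the element need not be normalized. The proof attaches to any $\al$ a canonical reduction $\al^\red$,
from which one can read whether $\al$ is a Kirby element (Theorem~\ref{criterion}).

When $\cc$ is a fusion category, the reduction is a finite computation in the fusion algebra, and $\al$ is a Kirby
element exactly when $\al^\red$ is a multiple of the Kirby colour of a fusion subcategory (Theorem~\ref{fusion}). In each
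characteristic $p\geq 5$, on the other hand, there is a modular fusion category with a Kirby element whose 3-manifold
invariant comes from no element of $\Ki(\cc)$.

There are two main steps. The first is a counting argument showing that open strands can simulate a closed component
carrying the Kirby colour. It is a braided analogue of Razmyslov's absorption of traces \cite{Ra}, and it uses the linear
dependence of permutation braids exploited by Etingof and Penneys \cite{EP}. Cancellations are then excluded as in the
proof by Cai and Govorov \cite{CG} of Lov\'asz's theorem on weighted graphs. The second step shows that, modulo negligible
morphisms, $A$ is the tensor product of a semisimple part and an exterior algebra.

The plan is as follows. Section~\ref{sprelim} fixes notation and Section~\ref{smain} states the main results.
Section~\ref{sloops} contains the counting argument, and Section~\ref{sext} the criterion. In Section~\ref{scoend} we
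decompose the coend and prove the main theorem. Section~\ref{sexample} gives the example in positive characteristic. Two
auxiliary lemmas are proved in the appendices.

\section{Ribbon categories and coends}\label{sprelim}

In this section, we collect the definitions and the facts on coends that we need.

\subsection{Conventions}
The field $\kk$ is algebraically closed. It has characteristic zero unless the contrary is stated. We follow the
terminology of \cite{EGNO}. A \emph{finite ribbon category} is a finite tensor category with a ribbon structure. Examples
are ribbon fusion categories and the categories of representations of finite-dimensional ribbon Hopf algebras. We write
$c$, $\theta$, $\tr$ for the braiding, the twist and the quantum trace. A morphism $f$ is \emph{negligible} if
$\tr(gf)=0$ for all $g$.

An object is \emph{transparent} if its double braiding with every object is trivial, and \emph{neutral} if moreover its
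twist is trivial. The category $\sV$ of finite-dimensional super vector spaces is given the trivial twist, so that the
odd line $\Pi$ has dimension $-1$. In a category containing $\sV$, we denote by $\Hom^\bullet(X,Y)$ the superspace with
even part $\Hom(X,Y)$ and odd part $\Hom(\Pi\otimes X,Y)$.

Links and tangles are framed and oriented. A link $L$ has $n_L$ components and linking matrix $\ell_L$. In a
\emph{string link}, each component joins a bottom point to the top point above it.

\subsection{The coend}
Let $\cc$ be a finite ribbon category. Its coend $A$, with structure maps $i_X\colon X^*\otimes X\to A$, is a Hopf
algebra in $\cc$. We use the following standard facts \cite{Ma,Ly,KL}.
\begin{itemize}
\item[(C1)] The morphisms $\rho_X=(\id\otimes i_X)(\coev_X\otimes\id)\colon X\to X\otimes A$ are coactions, natural in
$X$ and compatible with tensor products and duals. They identify the convolution algebra $\Hom(A,\un)$ with
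$\End(\id_\cc)$.
\item[(C2)] There are forms $\Theta_\pm\colon A\to\un$ and a Hopf pairing $\kappa\colon A\otimes A\to\un$ which induce,
through these coactions, $\theta^{\pm1}$ and the double braiding. One has
$\Theta_+m_A=\kappa*(\Theta_+\otimes\Theta_+)$.
\item[(C3)] $\rho_A$ is the adjoint coaction, symbolically $a\mapsto a_{(2)}\otimes S(a_{(1)})a_{(3)}$.
\item[(C4)] $m_A=m_A\sigma_A$. Here $\sigma_X\colon A\otimes X\to X\otimes A$ is the canonical half-braiding, which
differs from $c_{A,X}$ by the pairing of one leg of $\Delta_A$ with $\rho_X$. In particular $\sigma_X=c_{A,X}$ when
$\rho_X$ is trivial.
\end{itemize}

\subsection{Kirby elements}
Write a link $L$ as a tangle $T$ made of $n=n_L$ arcs with adjacent bottom endpoints, closed by $n$ cups. The tangle
defines $\phi_T\colon A^{\otimes n}\to\un$, and one sets $\tau_\cc(L;\al)=\phi_T\al^{\otimes n}$. (This does not depend on
$T$, as also follows from Theorem~\ref{structure}.) The theory of Hopf diagrams \cite{BV}, see also \cite{Ha}, gives:
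\begin{itemize}
\item[(C5)] $\phi_T$ is obtained from $\Delta_A$, $\varepsilon_A$, $S_A^{\pm1}$, $\kappa$, $\Theta_\pm$ and
$c_{A,A}^{\pm1}$ by compositions and tensor products, according to a formula which does not depend on $\cc$.
\end{itemize}
The morphism $\al$ is a \emph{Kirby element} if $\tau_\cc(L;\al)$ is unchanged by reversing components and by handle
slides. It is \emph{normalized} if $\Theta_\pm\al\neq0$, and it then yields an invariant $\tau_\cc(M;\al)$ of closed
3-manifolds \cite[Proposition 2.3]{Vi}. Put $\Gamma_l=(\id\otimes m_A)(\Delta_A\otimes\id)$ and
\[
\Ki(\cc)=\{\al\mid S_A\al-\al\ \text{ and }\ \Gamma_l(\al\otimes\al)-\al\otimes\al\ \text{ are negligible}\}.
\]
Virelizier's theorem says that $\Ki(\cc)$ consists of Kirby elements.

If $\bb$ is a ribbon fusion category, then $\Hom(\un,A)$ is its fusion algebra over $\kk$. For a fusion subcategory $\dd$,
the \emph{Kirby colour} $\al_\dd=\sum\dim(X)[X]$, summed over the simple objects of $\dd$, belongs to $\Ki(\bb)$
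\cite[Theorem 3.4]{Vi}.

\section{A converse to Virelizier's theorem}\label{smain}

In this section, we state the main theorem and its explicit form for fusion categories.

\subsection{Finite ribbon categories}
\begin{thm}\label{main}
Let $\cc$ be a finite ribbon category over an algebraically closed field of characteristic zero. For
$\al\in\Hom_\cc(\un,A)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\al$ is a Kirby element.
\item[(b)] There is $\al^\flat\in\Ki(\cc)$ such that $\tau_\cc(L;\al)=\tau_\cc(L;\al^\flat)$ for all links $L$.
\item[(c)] There are a ribbon fusion category $\nn$, a scalar $c\in\kk$ and an integer $r\geq0$ such that
$\tau_\cc(L;\al)=c^{n_L}(\det\ell_L)^r\,\tau_\nn(L;\al_\nn)$ for all links $L$.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{sproof}.

\begin{rems}
{\bf [a].} Theorems~\ref{criterion} and \ref{structure} give a further equivalent condition, in which links do not
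appear. They also give a choice of $\al^\flat$ that is canonical modulo negligible morphisms.

{\bf [b].} If $\al$ is normalized, then $\Theta_\pm\al=(\pm1)^rc\,\Theta_\pm\al_\nn$. Hence $\tau_\cc(M;\al)$ is the
Reshetikhin--Turaev invariant of $\nn$ multiplied by $|H_1(M)|^r$, where an infinite order counts as $0$ and $0^0=1$. For
the Hennings invariant of quantum $\mathfrak{sl}_2$, such a formula was found by Chen, Kuppum and Srinivasan \cite{CKS}.

{\bf [c].} Virelizier's theorem holds over any field and for any ribbon category with a coend. Our assumption on the
characteristic cannot be dropped (Section~\ref{sexample}). We make no claim about categories that are not finite.
\end{rems}

\subsection{Fusion categories}
Let $\bb$ be a ribbon fusion category. For $\al$ in the fusion algebra, let $\bb_\al$ be the fusion subcategory generated
by the simple objects occurring in $\al$. Let $\ee_\al$ consist of the objects which are neutral in $\bb_\al$. Iterate the
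operation
\[
\al\longmapsto \al\cdot\al_{\ee_\al}/\dim(\ee_\al).
\]
At each step, either $\bb_\al$ becomes smaller or a fixed point is reached. We call this fixed point $\al^\red$.

\begin{thm}\label{fusion}
Let $\bb$ be a ribbon fusion category.
\begin{enumerate}
\item[(a)] $\Ki(\bb)$ consists of the scalar multiples of the Kirby colours of the fusion subcategories of $\bb$. This
part holds in any characteristic.
\item[(b)] $\al$ is a Kirby element if and only if $\al^\red\in\Ki(\bb)$.
\item[(c)] The set of Kirby elements is a finite union of linear subspaces. It equals $\Ki(\bb)$ if and only if $\bb$ has
no nontrivial fusion subcategory with trivial twist.
\end{enumerate}
\end{thm}

Part (a) is elementary, and answers the question in \cite[Remarks 3.5]{Vi}. The theorem is proved in
Section~\ref{sfusion}.

\section{Simulating the Kirby colour}\label{sloops}

In this section, we show that the Kirby colour can be built from links coloured by any generating set of simple objects.

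\subsection{Reduced categories}
By a \emph{super fusion category} we mean a ribbon fusion category $\mm$ with a given full subcategory $\sV$ of neutral
objects. No simple object $X$ is isomorphic to $\Pi\otimes X$, since the dimensions are opposite. Let $(X_i)_{i\in I}$,
$I=I(\mm)$, represent the simple objects modulo $\Pi$, with $X_0=\un$. Put $d_i=\dim X_i$. For a word $\bi\in I^n$, let
$X_\bi$ be the corresponding tensor product and $d_\bi$ its dimension.

Let $K(\mm)$ be the fusion algebra modulo the relation $[\Pi]=-1$. Components of links may be coloured by elements of
$K(\mm)$, and a coloured link in a solid torus has a value in $K(\mm)$. Set
\[
\om_i=d_i[X_i],\qquad \om=\om_\mm=\sum_{i\in I}\om_i,\qquad D=\sum_{i\in I}d_i^2 .
\]
The image of $\al_\mm$ in $K(\mm)$ is $2\om$. The following facts are standard \cite{Br,EGNO}. We have $D\neq0$ and
$[X]\om=\dim(X)\om$. Any strand slides over a component coloured by $\om$. A meridian coloured by $\om/D$ around an object
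$X$ is the projector $q_X$ onto the largest transparent subobject of $X$. The twist has finite order.

We say that a super fusion category $\dd$ is \emph{reduced} if all its neutral objects lie in $\sV$. Fix such a $\dd$ for
the rest of this section. The twist gives a $\Z/2$-grading of the transparent objects with even part $\sV$. So the
transparent simple objects are $\un$, $\Pi$, and possibly two invertible objects $\psi$, $\Pi\otimes\psi$ of twist $-1$.
They act freely on the simple objects, as one sees from twists and dimensions. The projector onto the $\sV$-part of $X$ is
$p_X=q_X(1+\theta_X)/2$, and
\begin{equation}\label{band}
p_{X_i\otimes X_j^*}=\delta_{ij}\,d_i^{-1}\,\coev_{X_i}\circ\widetilde{\ev}_{X_i}.
\end{equation}
Thus a band move between two strands of colour $X_i$ amounts to inserting $d_i\,p$. This insertion adds a circle coloured
by $\om$ and a twist, but does not change the way in which the strands are connected. It also follows from \eqref{band}
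that elements of $K(\dd)$ are distinguished by the values of coloured links.

\subsection{Algebras of tangles}
Let $\ct(\bi)\subset\End(X_\bi)$ be the subalgebra spanned by the tangles coloured by the $X_j$, closed components being
allowed. Let $J\subset I$ represent the simple objects modulo the transparent ones, with $0\in J$.

\begin{lem}\label{tangles}
\begin{enumerate}
\item[(a)] The kernel of the form $\tr(xy)$ on $\ct(\bi)$ is the Jacobson radical.
\item[(b)] $\ct(\bi)$ is spanned by coloured links in the complement of vertical strands.
\item[(c)] There is an integer $\nu$ such that, for every $n$, the algebra $\prod_{\bi\in J^n}\ct(\bi)$ is spanned by the
values of coloured links with $\nu$ components in the complement of $n$ vertical strands.
\end{enumerate}
\end{lem}
\begin{proof}
Let us prove (a). The kernel is an ideal, and it contains the radical because nilpotent endomorphisms have trace zero. If
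it were larger, it would contain an idempotent $e\neq0$. Let $Z$ be a simple summand of the image of $e$. The projector
onto the $Z$-isotypic part lies in $\ct(\bi)$ by Lemma~\ref{parity}. The trace of its product with $e$ is a positive
integer times $\dim Z$, a contradiction.

For (b), put the closure of a given tangle beside the vertical strands. A band move between each vertical strand and the
corresponding closing arc gives back the tangle. Now use \eqref{band} and the equality $p=q$ on $X_i\otimes X_i^*$.

Let us prove (c). For $i,j\in J$ we have $p=q$ on $X_i\otimes X_j^*$. So a small circle coloured by $X_j$, joined by $q$ to
the $s$th vertical strand, acts as $\delta_{i_s,j}d_j^{-1}$. With (b), this shows that links with arbitrarily many
components span the product. Choose $N$ with $\dim\End(X_j^{\otimes N})<N!$ for all $j$. Braids lifting the $N!$
permutations are then linearly dependent. Hence the identity of $X_j^{\otimes N}$ is a linear combination of braids with
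nontrivial permutations. If a link has $N$ components of colour $X_j$, bring one arc of each side by side and apply this
relation. Every resulting link has fewer components. So we can take $\nu=N|I|$, adding circles coloured by $\un$ when
necessary.
\end{proof}

\subsection{The counting argument}
Let $\Sigma_n$ be the disc with $n$ holes. We consider string links in $\Sigma_n\times[0,1]$ whose endpoints lie in a small
disc near the outer boundary. Given two linear combinations of coloured tangles in the solid torus $\Sigma_1\times[0,1]$,
we write $x\equiv y$ if they give the same value in every closed ribbon graph, however the solid torus is embedded. We
write $x\sqcup\om$ for $x$ with an additional parallel core coloured by $\om$. A subset $S\subset I$ is \emph{generating}
if $\Pi$ and the $X_i$, $i\in S$, generate $\dd$.

\begin{prop}\label{conductor}
Let $S$ be generating. There are a word $\bi\in S^m$ containing every letter of $S$, and linear combinations $u$ and $T$
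of $m$-string links in $\Sigma_0\times[0,1]$ and $\Sigma_1\times[0,1]$ respectively, such that:
\begin{enumerate}
\item[(a)] for every colouring $\bj\in I^m$, the endomorphism $u(\bj)$ is idempotent and
$T(\bj)\equiv u(\bj)\sqcup\om$;
\item[(b)] $u(\bi)\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: growth rates.} Let $t(\bi)$ be the dimension of $\ct(\bi)$ modulo its radical. It is unchanged by permuting
the letters or deleting a letter $0$. By Lemma~\ref{tangles}(b), it is also unchanged by multiplying a colour by a
transparent simple object. Put $J'=J\setminus\{0\}$, and let $t_n$ and $t'_n$ be the sums of the $t(\bi)$ over $J^n$ and
$(J')^n$. Then $\gamma=\limsup (t'_n)^{1/n}$ is finite and $t_n=\sum_s\binom ns t'_s$. Therefore
$\sum t_nx^n=(1-x)^{-1}\sum t'_s\bigl(x/(1-x)\bigr)^s$, and
\begin{equation}\label{growth}
\limsup t_n^{1/n}=\gamma+1.
\end{equation}

Let $\mathcal L_n$ be the monoid algebra of $2\nu$-string links in $\Sigma_n\times[0,1]$. A colouring
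$(\bi,\bj)\in J^n\times I^{2\nu}$ defines a homomorphism $\mathcal L_n\to\ct(\bi,\bj)$: run vertical strands coloured by
$\bi$ through the holes, and colour the string link by $\bj$. Let $E_n$ be the image of $\mathcal L_n$ in the product over
all colourings, and $E'_n$ its image in the product over those with $\bi\in(J')^n$. Let $h_n$ and $h'_n$ be the dimensions
of these algebras modulo their radicals. Then
\[
h'_n\leq\sum_{\bi\in(J')^n,\,\bj}t(\bi,\bj)\leq|I|^{2\nu}\,(t'_n+\dots+t'_{n+2\nu}).
\]

We claim that $t_n\leq|I|^{2\nu}h_n$. By Lemma~\ref{tangles}(a), $t_n$ is the rank of the form $\sum_\bi\tr(xy)$ on
$\prod_{J^n}\ct(\bi)$. By Lemma~\ref{tangles}(c), this algebra is spanned by the closures $\hat x^{\,\bj}$ of $\nu$-string
links $x$ in $\Sigma_n\times[0,1]$, coloured by $\bj\in I^\nu$. Place $x$ on the first $\nu$ strands to get
$x_1\in\mathcal L_n$, and $y$ on the last $\nu$ strands to get $y_2$. The value of the form on
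$(\hat x^{\,\bj},\hat y^{\,\bj'})$ is $\sum_\bi\tr\bigl((x_1y_2)(\bi,\bj,\bj')\bigr)$. This is a trace on $E_n$ vanishing on
the radical, applied to $x_1y_2$. So each of the $|I|^{2\nu}$ blocks $(\bj,\bj')$ of the Gram matrix has rank at most $h_n$,
which proves the claim.

By \eqref{growth}, we get $h_n>h'_n$ for some $n$. Hence some simple $E_n$-module $U$ does not factor through $E'_n$.

\emph{Step 2: a string link that detects transparency.} The annihilator of $U$ is a prime ideal. So, if it contains a
finite intersection of kernels of colourings, it contains one of them. In that case we say that $U$ \emph{occurs} in the
colouring. Let $P$ be the set of holes $s$ such that $U$ occurs in a colouring with $i_s=0$. Then $P\neq\emptyset$, and $U$
occurs in no colouring having $i_s\neq0$ for all $s\in P$. Therefore some $T\in\mathcal L_n$ vanishes on all these
colourings and acts as the identity on $U$.

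From now on, count the vertical strands through the holes outside $P$ as components of $T$. Their colours may be taken in
$I$, since a transparent factor on a vertical strand has no effect. Let $u$ be obtained from $T$ by filling the holes in
$P$.

Some value of $u$ is not nilpotent. Indeed, let $\partial_s$ be the endomorphism of $\mathcal L_n$ which fills the $s$th
hole and drills it again behind the whole string link. It does not change values at colourings with $i_s=0$. Thus $x$ and
$\partial_sx$ act alike on $U$ for $s\in P$, and $(\prod_{s\in P}\partial_s)T$ acts as the identity on $U$. But each value
of this element is conjugate to the tensor product of an identity with a value of $u$.

Next thread a single unknotted strand through all the holes in $P$, one after the other. In the complement of this strand,
$T$ becomes a combination of string links in $\Sigma_1\times[0,1]$. Colour the strand by a simple object $Y$. The value is
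zero if $Y$ is not transparent, by the choice of $T$, and it is $\id_Y\otimes u$ if $Y$ is transparent. By naturality, for
any object $Y$ and any colouring of the components by objects,
\begin{equation}\label{detect}
T(Y)=q_Y\otimes u.
\end{equation}

\emph{Step 3: arbitrary embeddings.} By \eqref{detect}, the combination $z=DT-u\sqcup\om$ gives zero whenever the solid
torus is embedded along a $0$-framed unknot. Suppose that it is embedded along a framed knot $K$ in some graph. Form a new
graph in which $K$ is coloured by $\om$ and has a meridian $\mu$ coloured by $\om$, while $z$ is placed along a meridian of
$\mu$. The value of the new graph is zero. Slide the strands of $z$ over $K$, so that they follow $K$ and no longer link
$\mu$. Then $\mu$ projects the colour of $K$ onto its transparent part. Consequently $z\equiv0$ if there is no object
$\psi$, and $z\sqcup(1+\om_\psi)\equiv0$ otherwise.

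In the second case, add a vertical component to $T$ and $u$. By \eqref{detect}, $u'=\frac12q(1-\theta)\otimes u$ is a
combination of string links. It projects the new component onto $\psi\otimes\sV$. Let $y$ be the string link in which this
component goes once around the hole. As $\psi$ is transparent and invertible, $yu'\equiv\pm u'\sqcup\om_\psi$. Hence
\[
D\,T\circ(u'\pm yu')\equiv\bigl(q(1-\theta)\otimes u^2\bigr)\sqcup\om .
\]
So in both cases, after renaming, $T\equiv u\sqcup\om$ for all colourings by objects, and some value $u(\bj)$ is not
nilpotent.

\emph{Step 4: cabling.} Each $X_{j_s}$ is, up to $\Pi$, a summand of a nonempty tensor product of objects indexed by $S$.
Replace the $s$th component of $T$ and $u$ by the corresponding number of parallel copies. Add vertical components for the
letters of $S$ not yet used. Now $u(\bi)$ is not nilpotent for some word $\bi$ in $S$ containing every letter. Choose a
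polynomial $f$ without constant term such that all the $f(u)(\bj)$ are idempotent and $f(u)(\bi)\neq0$. Since
$\om^2=D\om$, the pair $f(u)$, $Df(T/D)$ has the required properties.
\end{proof}

\subsection{Functions defined by links}
Consider links with $n$ distinguished components, the others being coloured by $\om$. Colouring the distinguished ones by
$\om_{j_1},\dots,\om_{j_n}$ gives a function of $\bj\in I^n$. Let $\ff_n$ be the span of these functions.

\begin{lem}\label{functions}
$\ff_n$ is a unital algebra under pointwise multiplication, and it contains the functions $\delta_{j_s,j_t}$.
\end{lem}
\begin{proof}
Take two such links with functions $f$ and $g$. Join corresponding distinguished components by bands, and insert $p$ across
each band. By \eqref{band}, the resulting function is $d_\bj^{-2}fg$. So $\mathcal A=d_\bj^{-2}\ff_n$ is an algebra, and
the unlink gives its unit. Inserting $p$ between two components of the unlink shows that
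$\delta_{j_s,j_t}d_{j_s}^{-2}\in\mathcal A$. Inserting $p$ twice in one component, so as to split it and join it again,
shows that $d_{j_s}^{-2}\in\mathcal A$. Since $\mathcal A$ is finite-dimensional, it contains the inverse of this
function. Hence $\mathcal A=\ff_n$.
\end{proof}

\begin{prop}\label{patterns}
Let $S$ be generating. There are a word $\bi$ in $S$ containing every letter, and a set $\Xi$ of injections $S\to I$
containing the inclusion, with the following property. For every word $\bs\in S^n$ beginning with $\bi$, some linear
combination of $n$-component links in the solid torus, coloured by $\om_{j_1},\dots,\om_{j_n}$, has value $\om$ if
$\bj=\sigma\bs$ for some $\sigma\in\Xi$, and value $0$ otherwise.
\end{prop}
\begin{proof}
Take $m,\bi,u,T$ from Proposition~\ref{conductor}. For $n\geq m$, let $\jj_n\subset\ff_n$ be spanned by the links whose
first $m$ components pass through a box filled with $u$. By the proof of Lemma~\ref{functions}, $\jj_n$ is an ideal of
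$\ff_n$, so it is spanned by indicator functions. Summation over the last variable maps $\jj_{n+1}$ to $\jj_n$. Adding
split unknots shows that $\jj_m\subset\jj_n$, as functions of $n$ variables.

By Lemma~\ref{tangles}(a) and (b), $\tr(u(\bi)x)\neq0$ for some coloured link $x$ in the complement of vertical strands. So
some $\jj_n$ contains the indicator function of a set containing a word which begins with $\bi$. Sum over the last $n-m$
variables. As $\kk$ has characteristic zero, the result does not vanish at $\bi$. Thus $\jj_m$ contains the indicator
function of a set containing $\bi$. Multiplying by functions $\delta_{j_s,j_t}$ and $1-\delta_{j_s,j_t}$, we may assume
that this set is $\{\sigma\bi\mid\sigma\in\Xi\}$ for a set $\Xi$ of injections. In the same way, the indicator function $g$
of $\{\sigma\bs\mid\sigma\in\Xi\}$ belongs to $\jj_n$.

Put the links defining $g$ in a ball inside the solid torus, and add a core coloured by $\om$. The value is $g(\bj)\om$. It
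remains to remove the components coloured by $\om$. Given one of them, write $u=u\circ u$, drag one of the two boxes to
that component, and replace $u\sqcup\om$ by $T$. Since $T$ consists of string links, we still have $n$ distinguished
components with the same colours. One box $u$ remains, so the operation can be repeated.
\end{proof}

\section{Kirby elements with exterior coefficients}\label{sext}

In this section, we determine the Kirby elements of a model to which every finite ribbon category will be reduced.

\subsection{The model}\label{smodel}
Let $\mm$ be a super fusion category. Let $V$ be a finite-dimensional vector space with a skew-symmetric form $\Omega$,
possibly degenerate. For a symmetric $n\times n$ matrix $\ell$ over $\kk$, let $\Pf_\ell$ be the even linear form on
$(\Lambda V)^{\otimes n}=\Lambda(V\otimes\kk^n)$ which sends $y_1\cdots y_{2k}$ to the Pfaffian of the matrix
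$\bigl((\Omega\otimes\ell)(y_a,y_b)\bigr)$. For $a_1,\dots,a_n$ in the even part $\Lambda^+V$, put
\[
\langle\ell;a_1,\dots,a_n\rangle=\Pf_\ell(a_1\otimes\dots\otimes a_n).
\]
This is polynomial in $\ell$ and multiplicative under direct sums. If $W\subset V$ is non-degenerate of dimension $2r$, let
$v_W\in\Lambda^{2r}W$ be normalized by $\langle1;v_W\rangle=1$. Then $\langle\ell;v_W,\dots,v_W\rangle=(\det\ell)^r$.

We colour links by elements of the commutative algebra $K(\mm)\otimes\Lambda^+V$. The value of $L$ coloured by
$x_1\otimes a_1,\dots,x_n\otimes a_n$ is by definition its value with colours $x_1,\dots,x_n$ multiplied by
$\langle\ell_L;a_1,\dots,a_n\rangle$. When all the colours equal $\al$ we write $\tau(L;\al)$. We call $\al$ a \emph{Kirby
element of $(\mm,V)$} if $\tau(L;\al)$ is unchanged by reversing components and by handle slides.

\subsection{Reduction}
Let $\al=\sum_i\om_i\otimes a_i$. Let $\mm_\al$ be the fusion subcategory generated by $\Pi$ and the $X_i$ with $a_i\neq0$.
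The neutral objects of $\mm_\al$ form a category $\Rep(G_\al)\boxtimes\sV$, where $G_\al$ is a finite group \cite{De}.
Consider the two following operations.
\begin{itemize}
\item[(R1)] Multiply $\al$ by $e_\al=[\kk G_\al]/|G_\al|$.
\item[(R2)] Say that $i$ is \emph{essential} if $\langle\ell;a_i,a_{i_2},\dots,a_{i_n}\rangle\neq0$ for some $n$, $\ell$,
$i_2,\dots,i_n$. Replace $a_i$ by $0$ whenever $i$ is not essential.
\end{itemize}
Neither changes the invariant $\tau(-;\al)$ or enlarges $\mm_\al$.

Let $F\colon\mm_\al\to\dd$ be the de-equivariantization by $G_\al$ \cite{Br,Mu}. It is a faithful dominant ribbon functor,
and $\dd$ is reduced. The image of a simple object is a multiple of the sum of a $G_\al$-orbit. This matches the orbits
$O\subset I(\dd)$ with the classes $\tilde O$ of a partition of $I(\mm_\al)$. Let $F'$ be the adjoint of $F$. By Frobenius
reciprocity, $F'$ sends $\sum_{j\in O}\om_j$ to $\sum_{i\in\tilde O}\om_i$. Moreover $F'F$ is multiplication by
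$|G_\al|e_\al$, and $FF'$ is summation over $G_\al$. Hence the elements $\sum_{i\in\tilde O}\om_i$ form a basis of
$e_\al K(\mm_\al)$, and
\begin{equation}\label{deeq}
F\Bigl(\sum_{i\in\tilde O}\om_i\Bigr)=|G_\al|\sum_{j\in O}\om_j .
\end{equation}

Thus (R1) makes $a_i$ constant on each class, and (R2) then deletes whole classes. If $\mm_\al$ is not made smaller by (R1)
followed by (R2), the result is fixed by both operations. So, by applying them alternately, we reach an element $\al^\red$
fixed by both.

\begin{thm}\label{criterion}
Let $\al\in K(\mm)\otimes\Lambda^+V$. Write $\al^\red=\sum_i\om_i\otimes a_i$ and $\nn=\mm_{\al^\red}$.
\begin{enumerate}
\item[(a)] $\al$ is a Kirby element of $(\mm,V)$ if and only if either $\al^\red=0$, or there are $c\in\kk^*$ and $r\geq0$
such that
\begin{equation}\label{crit}
\langle\ell;a_{i_1},\dots,a_{i_n}\rangle=c^n(\det\ell)^r\quad\text{for all $n$, $\ell$ and $i_1,\dots,i_n\in I(\nn)$.}
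\end{equation}
\item[(b)] In the second case, $\al$ determines a non-degenerate subspace $W\subset V$ of dimension $2r$, and
$\al^\flat=c\,\om_\nn\otimes v_W$ has the same link invariant as $\al$. The assignment $\al\mapsto\al^\flat$ commutes with
the isometries of $V$ and the ribbon autoequivalences of $\mm$ preserving $\sV$.
\end{enumerate}
\end{thm}
\begin{proof}
If \eqref{crit} holds, then $\tau(L;\al)=c^{n_L}(\det\ell_L)^r\tau(L;\om_\nn)$, so $\al$ is a Kirby element. The case
$\al^\red=0$ is clear.

Let us prove the converse. We may assume that $\al=\al^\red\neq0$. By \eqref{deeq}, we may replace $\al$ by
$F(\al)/|G_\al|$. So $\nn=\dd$ is reduced, $S=\{i\mid a_i\neq0\}$ is generating, and every element of $S$ is essential. We
write $a_\bj$ for $(a_{j_1},\dots,a_{j_n})$.

We shall use the following interpolation. Choose $N$ with $\theta^N=\id$ in $\dd$. The $N$th powers of the double braidings
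are then trivial too. Inserting such powers in a link changes its linking matrix by any element of $N\,\mathrm{Sym}_n(\Z)$,
and does not change its values in $\dd$. Since $N\,\mathrm{Sym}_n(\Z)$ is Zariski dense, a linear condition satisfied by
the values of all these links still holds when the linking matrix is replaced by an arbitrary symmetric matrix.

\emph{Step 1: $\om\otimes1$ is a combination of satellites of $\al$.} Let $Q$ be an $n$-component link in the solid torus,
with winding numbers $w\colon\kk^n\to\kk$. Let $Q(\bj)\in K(\dd)$ be its value with colours $\om_{j_s}$. Inserting $Q$,
coloured by $\al$, along a knot amounts to colouring the knot by
\[
\sum_\bj Q(\bj)\otimes\Lambda(\id_V\otimes w)(\Pf_{\ell_Q}\otimes\id)\Delta(a_{j_1}\otimes\dots\otimes a_{j_n}).
\]
Indeed, the linking matrix of the satellite is the sum of $\ell_Q$ and the pullback by $w$ of the original linking matrix,
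and $\Pf_{\ell+\ell'}=\Pf_\ell*\Pf_{\ell'}$. These elements span a subalgebra $R$ of $K(\dd)\otimes\Lambda^+V$. Let
$R_0\subset K(\dd)$ be its image under the augmentation of $\Lambda V$. By interpolation, $R_0$ contains
$\sum_\bj Q(\bj)\langle\ell;a_\bj\rangle$ for every $Q$ and $\ell$.

Let $Z_S$ be the commutative monoid of pairs $(\bs,\ell)$ up to simultaneous permutation, where $\bs$ is a word in $S$ and
the product is the direct sum. Each map $\sigma\colon S\to I$ gives a character
$\chi_\sigma(\bs,\ell)=\langle\ell;a_{\sigma\bs}\rangle$ of $Z_S$. Take $\bi$ and $\Xi$ from Proposition~\ref{patterns}. As
all letters are essential, there is $z_0\in Z_S$ whose word contains $\bi$ and such that $\chi_{\id}(z_0)\neq0$. The
proposition gives
\[
\Bigl(\sum_{\sigma\in\Xi}\chi_\sigma(z_0)\chi_\sigma(z)\Bigr)\om\in R_0\qquad\text{for all }z\in Z_S.
\]
In this sum, the total coefficient of the character $\chi_{\id}$ is a positive integer times $\chi_{\id}(z_0)$. By the
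linear independence of distinct characters, the sum is nonzero for some $z$. Thus $R$ contains the sum of the idempotent
$D^{-1}\om\otimes1$ and a nilpotent element. The idempotent is a polynomial in this sum, so $\om\otimes1\in R$.

\emph{Step 2: sliding.} Consider a link whose components are coloured by $\al$ or by $\om$. By Step~1, each
$\om$-component may be replaced by a combination of $\al$-coloured satellites. Sliding a satellite over another component
is a sequence of handle slides. So the value is unchanged when an $\om$-component slides over an $\al$-component.

For each $\al$-component, add a split unknot coloured by $\om/D$ and slide it over that component. This replaces $\al$ by
\[
\al\,\om/D=\om\otimes v,\qquad\text{where } v=D^{-1}\textstyle\sum_i d_i^2a_i .
\]
Put $P_n(\ell)=\langle\ell;v,\dots,v\rangle$. By interpolation, we get
\begin{equation}\label{average}
\sum_{\bj}g(\bj)\langle\ell;a_\bj\rangle=P_n(\ell)\sum_\bj g(\bj)\qquad\text{for all $g\in\ff_n$ and all $\ell$.}
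\end{equation}
The left side is nonzero for the indicator function and the matrix found in Step~1. So $P_n\neq0$ for some $n\geq1$.

\emph{Step 3: separating the colours.} Define the monoid $Z_I$ and its characters $\chi_\sigma$, for $\sigma$ a permutation
of $I$, as above. Let $\chi$ be the character $(\bs,\ell)\mapsto P_n(\ell)$, where $n$ is the length of $\bs$. There is
$z_1\in Z_I$ containing every letter with $\chi(z_1)\neq0$. By Lemma~\ref{functions}, we may take for $g$ in
\eqref{average} the indicator function of the words having the same pattern of equal letters as a given word. This gives
\[
\sum_\sigma\chi_\sigma(z_1)\,\chi_\sigma=|I|!\,\chi(z_1)\,\chi .
\]
Comparing the coefficients of $\chi$, we find that $\chi_\sigma=\chi$ for all $|I|!$ permutations. In particular
$\langle\ell;a_\bj\rangle=P_n(\ell)$ for every $\bj\in I^n$.

\emph{Step 4: the polynomials $P_n$.} We now have $\tau(L;\al)=P_n(\ell_L)\tau(L;\om)$. Every matrix in
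$N\,\mathrm{Sym}_n(\Z)$ is the linking matrix of a link with $\tau(L;\om)=D^n\neq0$. By invariance under handle slides,
$P_n(g^{\mathsf T}\ell g)=P_n(\ell)$ for all elementary integer matrices $g$, and so for all $g\in SL_n(\kk)$ by density.
Hence $P_1(t^2x)P_1(t^{-2}y)=P_1(x)P_1(y)$, which forces $P_1(x)=cx^r$. Every symmetric matrix can be diagonalized by
$SL_n(\kk)$, so $P_n=c^n\det^r$. Finally $c\neq0$ by Step~2. This proves (a).

Let us prove (b). Let $v$ be the average of the $a_i$, $i\in I(\nn)$, with weights $d_i^2$. By \eqref{crit},
$\langle\ell;v,\dots,v\rangle=c^n(\det\ell)^r$. If $r=0$, take $W=0$. Otherwise, contract the component of degree $2r$ of
$v$ with $\Omega$, $r-1$ times, to get $b\in\Lambda^2V$. Let $f\in\End(V)$ send $x$ to the contraction of $b$ with
$\Omega(x,-)$. For $n\geq3$, the coefficient of $\ell_{12}\ell_{23}\cdots\ell_{n1}\prod_s\ell_{ss}^{r-1}$ in
$\langle\ell;v,\dots,v\rangle$ is $\Tr(f^n)$ times a nonzero constant depending only on $n$ and $r$. So $\Tr(f^n)$ is the
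same as for the element $c\,v_{W_0}$ of a symplectic space $W_0$ of dimension $2r$. For that element, $f$ is a nonzero
scalar. Therefore $f$ has exactly $2r$ nonzero eigenvalues, counted with multiplicity.

Let $W$ be the image of $f^k$ for large $k$. Since $f$ is self-adjoint for $\Omega$, the decomposition $V=W\oplus\ker f^k$
is orthogonal. The radical of $\Omega$ lies in $\ker f$, so $W$ is non-degenerate. No choices were made in constructing
$\al^\red$, $v$ and $W$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{fusion}}\label{sfusion}
Let us prove (a). Let $0\neq\al\in\Ki(\bb)$, and let $A_0$ be the sum of the summands $X^*\otimes X$ of $A$ for the simple
objects $X$ occurring in $\al$. Then $\Delta_A\al$ is a non-degenerate copairing on $A_0$. So the equation
$\Gamma_l(\al\otimes\al)=\al\otimes\al$ says that $m_A(\id\otimes\al)=\al\,\varepsilon_A$ on $A_0$. The same then holds on
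the subalgebra generated by $A_0$, which is the coend of $\bb_\al$. Thus $\al$ is a left integral of this coend. By the
same argument, so is $\al_{\bb_\al}\in\Ki(\bb)$. The two are proportional by the uniqueness of integrals \cite{BKLT}.

Part (b) is Theorem~\ref{criterion}(a) for $\mm=\bb\boxtimes\sV$ and $V=0$.

For (c), take a chain $\dd_0\supsetneq\dots\supsetneq\dd_k$ of fusion subcategories. Let $e_s$ be the Kirby colour of the
neutral part of $\dd_s$, divided by its dimension. Consider the $\al$ such that $e_{s-1}\cdots e_0\al$ is supported in
$\dd_s$ for $0\leq s\leq k$, and $e_k\cdots e_0\al\in\kk\,\al_{\dd_k}$. They form a linear subspace, which consists of Kirby
elements because no step changes the link invariant. By (b), every Kirby element lies in one of these finitely many
subspaces.

If no nontrivial fusion subcategory has trivial twist, then $\al^\red=\al$ for all $\al$. Otherwise, a simple object
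$X\neq\un$ of such a subcategory has link invariant $\dim(X)^{n_L}$, and $[X]$ is a Kirby element outside $\Ki(\bb)$. \qed

\section{The coend modulo negligible morphisms}\label{scoend}

In this section, $\cc$ is a finite ribbon category. We attach to it a pair $(\mm,V)$ as in Section~\ref{smodel}, and deduce
Theorem~\ref{main}.

\subsection{A fusion category attached to $\cc$}
Let $\cc^s$ be the quotient of $\cc$ by its negligible morphisms. It is a semisimple ribbon category. Put
$\cs=\cc^s\boxtimes\sV$, and extend the coactions $\rho_X$ to $\cs$ by letting $\rho_\Pi$ be trivial. Let $\ee\subset\cs$
be the tensor subcategory of objects with trivial coaction, and $X_\ee$ the largest subobject of $X$ in $\ee$. By (C2), the
objects of $\ee$ are neutral. Lengths of tensor powers grow at most exponentially in $\cc$, and so in $\cs$. By Deligne's
theorem \cite{De} (see also \cite{CEO}), $\ee$ is the category of all finite-dimensional super representations of an affine
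supergroup scheme $G$. Let $\Phi\colon\ee\to\sV$ be the forgetful functor.

Let $F\colon\cs\to\mm$ be the de-equivariantization by $G$. Thus $\mm$ is the idempotent completion of the category of free
modules over the function algebra of $G$, and
\[
\Hom^\bullet_\mm(FX,FY)=\Phi\bigl((Y\otimes X^*)_\ee\bigr).
\]
This is a representation of $G$ whose even invariants are $\Hom_\cs(X,Y)$. The category $\mm$ is ribbon and contains $\sV$,
the functor $F$ is a faithful ribbon functor, and $G(\kk)$ acts on $\mm$ by ribbon autoequivalences. Recall that a vector
is $G$-invariant when it is fixed by $G(\kk)$ and killed by the odd part of the Lie superalgebra of $G$.

Let $H$ be the image of $A$ in $\mm$. The morphisms $FX\to FY$ are generated by those of $\cs$ and by the isomorphisms
$FE\cong\Phi(E)$, $E\in\ee$. Hence the $F(\rho_X)$ extend to natural coactions $\rho_X\colon X\to X\otimes H$ on all objects
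of $\mm$, compatible with tensor products, and (C2)--(C4) still hold. We keep the notation $i_X\colon X^*\otimes X\to H$.

\begin{lem}\label{coradical}
$\mm$ is a super fusion category, and $\rho_X$ is trivial only for $X\in\sV$. The morphisms $i_{X_i}$ identify
$\bigoplus_{i\in I(\mm)}X_i^*\otimes X_i$ with a Hopf subalgebra $C$ of $H$.
\end{lem}
\begin{proof}
The trace pairings between the morphism spaces of $\mm$ are non-degenerate, because $(X\otimes Y^*)_\ee$ is dual to
$(Y\otimes X^*)_\ee$. By Schur--Weyl duality \cite{BR}, the total dimension of $\Phi(E)$ is the exponential growth rate of
the length of $E^{\otimes n}$. It follows that $\dim\End_\mm(X^{\otimes n})$ grows at most exponentially for each $X$. In an
additive, idempotent complete, rigid braided category with this property and with $\End(\un)=\kk$, nilpotent endomorphisms
have trace zero \cite{EP}. So all endomorphism algebras in $\mm$ are semisimple, and $\mm$ is semisimple.

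The functor $F$ is exact, so the coinvariants of $FX$ are $F(X_\ee)\in\sV$. This gives the assertion on trivial coactions.

Let $C$ be the sum of the images of all the $i_X$. It is a Hopf subalgebra of $H$. By \cite{BKLT}, there are an invertible
object $O$ and a morphism $0\neq\lambda\colon C\to O$ with $(\id\otimes\lambda)\Delta=\eta\otimes\lambda$. The morphism
$(\id\otimes\lambda)\rho_X$ takes values in the coinvariants of $X$, tensored with $O$. So $\lambda i_X=0$ for every simple
$X\notin\sV$. As $\lambda\neq0$, we get $\lambda\eta\neq0$, and we may assume $O=\un$ and $\lambda\eta=1$. Then $\lambda$
acts on each object as the projector $p$ onto its $\sV$-part. By formula \eqref{band}, the pairing
$\lambda m_H(i_{X_i}\otimes i_{X_j^*})$ is zero for $i\neq j$ and non-degenerate for $i=j$. Therefore $C$ is the direct sum
of the $X_i^*\otimes X_i$. Since $H$ has finite length, $I(\mm)$ is finite.
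\end{proof}

\subsection{Decomposition of the coend}
We have $\Hom^\bullet(\un,C)=K(\mm)$, a purely even space.

\begin{thm}\label{structure}
The subobject $V$ of primitive elements of $H$ is a purely odd object of $\sV$, and multiplication is an isomorphism of Hopf
algebras $C\otimes\Lambda V\cong H$. Thus each $\al\in\Hom_\cc(\un,A)$ has an image $\bar\al\in K(\mm)\otimes\Lambda^+V$. For
the form $\Omega(x,y)=\Theta_+(xy)$ on $V$, we have $\tau_\cc(L;\al)=\tau(L;\bar\al)$ for all links $L$.
\end{thm}
\begin{proof}
\emph{Step 1: every simple $H$-comodule in $\mm$ is a $C$-comodule.} By naturality and (C3), every $z\colon H\to\un$ is
invariant under the adjoint coaction. Hence $(z\otimes\id)\Delta=(\id\otimes z)\Delta$, so $z$ is central for convolution.

Let $C^\perp$ be the annihilator of $C$ in the algebra $H^*$. It suffices to show that this ideal is nilpotent. Suppose that
it is not. In a finite tensor category, the quotient of an algebra by its largest nilpotent ideal is a finite product of
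simple algebras \cite{CSZ}. The image of $C^\perp$ in this quotient contains the unit of one factor. Lifting it, we see that
the ideal $\Hom(\un,C^\perp)$ of the commutative algebra $\Hom(H,\un)$ is not nilpotent.

Let $e\neq0$ be the largest idempotent of that ideal. It is fixed by $G(\kk)$, and being a central idempotent it is killed
by derivations. So $e$ comes from $\Hom_{\cc^s}(A,\un)$, and lifts to an idempotent $\tilde e$ of
$\Hom_\cc(A,\un)=\End(\id_\cc)$. Since $e$ vanishes on $C$, each $\tilde e_X$ is negligible. By Lemma~\ref{blocks},
$\tilde e\colon A\to\un$ is negligible. This contradicts $e\neq0$.

\emph{Step 2: the exterior algebra.} The restriction $\Hom(H,\un)\to\Hom(C,\un)=\kk^I$ is surjective. Let $e_0$ be the
primitive idempotent lifting that of the summand $\un\subset C$, and let $B$ be the image of $(e_0\otimes\id)\Delta$. It is a
direct summand of the coalgebra $H$, and $B\cap C=\un$. By Step~1, $e_0$ acts as the identity on a comodule exactly when all
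its composition factors have trivial coaction. Such comodules are closed under tensor products, so $B$ is a subalgebra. As
$e_0S_H=e_0$, it is a Hopf subalgebra, and it is connected.

The coaction $\rho_B$ takes values in $B\otimes C$ by the definition of $C$, and in $B\otimes B$ by (C3). So it is trivial.
Hence $B\in\sV$ by Lemma~\ref{coradical}, $B$ is cocommutative by (C3), and $B$ is central in $H$ by (C4). By the
Milnor--Moore theorem, the finite-dimensional Hopf superalgebra $B$ is the exterior algebra on its space $V$ of primitive
elements, which is purely odd. All primitive elements of $H$ lie in $B$, by the description of $e_0$.

\emph{Step 3: the tensor product.} Since $B$ is central, multiplication $C\otimes B\to H$ is a morphism of Hopf algebras.
The comodule $B$ is a summand of $H$, so it is injective, and so is $C\otimes B$. If $Y$ is a simple comodule, then
$C^*\otimes Y$ is a $C$-comodule, and every comodule morphism $C^*\otimes Y\to B$ lands in $B\cap C=\un$. Thus the socle of
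$C\otimes B$ lies in $C\otimes\un$, on which multiplication is injective. Therefore $C\otimes B\to H$ is a split
monomorphism of comodules. Its image contains the socle of $H$ by Step~1, so it is an isomorphism.

\emph{Step 4: links.} There is no nonzero morphism $C\otimes V\to\un$, so $\kappa$ is trivial between $C$ and $B$, in either
order. By (C2), $\kappa$ and $\Theta_\pm$ are the tensor products of their restrictions to $C$ and to $B$. By (C5), the same
holds for each $\phi_T$. The factor on $C^{\otimes n}$ computes the invariant of $L$ coloured by $K(\mm)$, by the definition
of $\phi_T$.

On $B$, take logarithms in the convolution algebras. The form $\log\kappa$ is primitive in each variable, and it equals
$(\log\Theta_+)m_B-\log\Theta_+\otimes\varepsilon-\varepsilon\otimes\log\Theta_+$. So the even form $\log\Theta_+$ is
homogeneous of degree two. This means that $\Theta_\pm=\Pf_{(\pm1)}$ and that $\kappa=\Pf_\ell$ for
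$\ell=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By (C5), the factor of $\phi_T$ on $B^{\otimes n}$ is
$\Pf_\ell$ for an integer matrix $\ell$ read from the formula for $\phi_T$. Evaluate the same formula on $\Z/N$-graded
vector spaces with braiding $\zeta^{ab}$, where $\zeta$ is a primitive $N$th root of unity. The result is
$\zeta^{a^{\mathsf T}\ell a}$ on degrees $a\in(\Z/N)^n$, for every $N$. Hence $\ell=\ell_L$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sproof}
Each of (b) and (c) implies (a), by Virelizier's theorem. Let $\al$ be a Kirby element. By Theorem~\ref{structure},
$\bar\al$ is a Kirby element of $(\mm,V)$. If $\bar\al^\red=0$, take $\al^\flat=0$ and $c=0$. Otherwise
Theorem~\ref{criterion} gives an element $\bar\al^\flat=c\,\om_\nn\otimes v_W$ with the same link invariant. As the image of
$\al_\nn$ is $2\om_\nn$, this proves (c).

The subobjects $C$ and $V$ of $H$ are images under $F$ of subobjects of $A$ in $\cs$. So $K(\mm)$ and $V$ are
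representations of $G$, and the isomorphism $K(\mm)\otimes\Lambda V\cong\Hom^\bullet(\un,H)$ is equivariant. Since $K(\mm)$
is purely even and $V$ is purely odd, the odd part of the Lie superalgebra of $G$ acts by zero. The element $\bar\al$ is
fixed by $G(\kk)$, and so is $\bar\al^\flat$ by Theorem~\ref{criterion}(b). Hence $\bar\al^\flat$ is $G$-invariant, and it is
the image of some $\al^\flat\in\Hom_\cc(\un,A)$.

The equations $Sx=x$ and $\Gamma_l(x\otimes x)=x\otimes x$ hold for $x=\om_\nn$ in $C$, by \cite[Theorem 3.4]{Vi}, because
$C$ is a quotient of the coend of $\mm$. They hold for $x=v_W$ in $\Lambda V$, because $v_W$ is an even integral of
$\Lambda W$. So they hold for $\bar\al^\flat$ in $H$. As $F$ is faithful, they hold for $\al^\flat$ modulo negligible
morphisms. Thus $\al^\flat\in\Ki(\cc)$, which proves (b). \qed

\section{An example in positive characteristic}\label{sexample}

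In this section, $\kk$ has characteristic $p\geq5$.

\begin{prop}
There is a modular fusion category $\cc$ over $\kk$ with a normalized Kirby element whose 3-manifold invariant is not that
of any normalized element of $\Ki(\cc)$.
\end{prop}
\begin{proof}
The simple group $G=SL_2(\mathbb F_{2^p})$ has order $2^p(4^p-1)\equiv6\pmod p$. So the category $\cc$ of representations of
its Drinfeld double is a modular fusion category. Characters identify its fusion algebra with the space of
conjugation-invariant functions $\al(g,h)$ on commuting pairs, and
\[
\tau_\cc(L;\al)=\sum_{f\colon\pi_1(S^3\setminus L)\to G}\ \prod_s\al\bigl(f(\mu_s),f(\lambda_s)\bigr),
\]
where $\mu_s$, $\lambda_s$ are the meridians and framed longitudes. Let $M_L$ be the result of surgery on $L$.

Take $\al(g,h)=\delta_{g^3,1}\delta_{h,1}$. Then $\tau_\cc(L;\al)$ counts the homomorphisms $\pi_1(M_L)\to G$ sending each
meridian to an element of order dividing $3$. The Frobenius automorphism of $G$ has order $p$ and fixed subgroup
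$SL_2(\mathbb F_2)=S_3$. Counting modulo $p$, we get $\tau_\cc(L;\al)=|\Hom(\pi_1M_L,\Z/3)|$. So $\al$ is a normalized Kirby
element.

The fusion subcategories of $\cc$ are $\mathrm{Vec}$, $\Rep G$ and $\cc$. Indeed, the support of such a subcategory is a
normal subgroup of $G$. If it is trivial, we get $\mathrm{Vec}$ or $\Rep G$. Otherwise it is $G$. For a simple object $X$
with nontrivial support, $X\otimes X^*$ contains a nontrivial irreducible representation of $G$. So the subcategory contains
$\Rep G$, and hence all simple objects supported on each conjugacy class.

By Theorem~\ref{fusion}(a), the invariants coming from $\Ki(\cc)$ are therefore $1$ and
$|\Hom(\pi_1M,G)|\equiv|\Hom(\pi_1M,S_3)|$. The invariant of $\al$ equals $3$ on the lens space $L(3,1)$, so it is not the
first. It equals $1$ on $\mathbb{RP}^3$, where the second equals $4$.
\end{proof}

\appendix

\section{Isotypic projectors as tangles}

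We use the notation of Section~\ref{sloops}. The point of the next lemma is that tangles separate $Z$ from $\Pi\otimes Z$.

\begin{lem}\label{parity}
Let $\dd$ be reduced and let $Z$ be simple. The projector of $X_\bi$ onto its $Z$-isotypic part belongs to $\ct(\bi)$.
\end{lem}
\begin{proof}
Put $V_{ab}^c=\Hom^\bullet(X_c,X_a\otimes X_b)$, so that $X_a\otimes X_b=\bigoplus_cV_{ab}^c\otimes X_c$. Then
$U=\Hom^\bullet(Z,X_\bi)$ is a direct sum of tensor products of the $V_{ab}^c$, and $U\otimes Z$ is a summand of $X_\bi$. The
associativity constraint is a family $w$ of even isomorphisms
\[
\textstyle\bigoplus_eV_{ab}^e\otimes V_{ec}^f\longrightarrow\bigoplus_eV_{bc}^e\otimes V_{ae}^f .
\]
Call a \emph{network} an endomorphism of $U$ obtained by contraction from components of $w^{\pm1}$ and identities of the
spaces $V_{ab}^c$.

\emph{Step 1: networks act on $X_\bi$ by elements of $\ct(\bi)$.} Draw the inclusion $V_{ab}^c\otimes X_c\to X_a\otimes X_b$
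and the corresponding projection as trivalent vertices with one extra strand, coloured by $V_{ab}^c\in\sV$. A component of
$w^{\pm1}$ is a scalar multiple of a tetrahedron with such vertices. So, up to a scalar, a network acts as a graph made of
two trees and some tetrahedra, in which the extra strands join the vertices in dual pairs. These strands are neutral, so
they can be placed anywhere. Pull each vertex to its partner along the extra strand. The pair becomes a multiple of
$p_{X_a\otimes X_b\otimes X_c^*}$, which is a combination of tangles.

The identity of $U$ is a sum of networks. It remains to show that the parity operator $\epsilon$ of $U$ is a linear
combination of networks.

\emph{Step 2: a homotopy.} Let $\g=\bigoplus\mathfrak{gl}(V_{ab}^c)$. It acts on $U$ and on the superspace $W$ of pairs
$(x,y)$ of families of linear maps with the same sources and targets as $(w,w^{-1})$. An element $\xi\in\g$ is a natural
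family $\xi_{X,Y}\in\Hom^\bullet(X\otimes Y,X\otimes Y)$, and
\[
\bigl(w^{-1}(\xi\cdot w)\bigr)_{a,b,c}=\xi_{a,b\otimes c}+\id\otimes\xi_{b,c}-\xi_{a\otimes b,c}-\xi_{a,b}\otimes\id .
\]
As in the proof of Ocneanu rigidity \cite{ENO}, set $h(\eta)_{a,b}=-D^{-1}\sum_cd_c\tr_c(\eta_{a,b,c})$, where $\tr_c$ is the
partial trace over $X_c$. On multiplicity spaces, $h$ is a weighted sum of partial supertraces, so it is $\g$-equivariant.
Put $\varphi_X=\sum_cd_c\tr_c(\xi_{X,c})$. Applying $\sum_cd_c\tr_c$ to the four terms above gives $\varphi_a\otimes\id$ (by
the sliding property), $\id\otimes\varphi_b$, $\varphi_{a\otimes b}$ and $D\xi_{a,b}$. If $\xi$ is odd then $\varphi=0$,
because simple objects have no odd endomorphisms. Hence
\begin{equation}\label{homotopy}
h\bigl(w^{-1}(\xi\cdot w)\bigr)=\xi\qquad\text{for odd }\xi\in\g.
\end{equation}

\emph{Step 3: an invariant.} Write $\g=\g_-\oplus\g_0\oplus\g_+$ as usual. Let $\xi^\pm$ be the product in $U(\g)$ of a basis
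of $\g_\pm$, and write $\xi^+\xi^-=\xi_1\cdots\xi_N$. It is known that $\xi^+\xi^-$ maps $\g_0$-invariant vectors to
$\g$-invariant ones (compare \cite{Go}). To see this, it suffices to treat the generator $v$ of $U(\g)\otimes_{U(\g_0)}\kk$.
The vector $\xi^-v$ generates a submodule which is free of rank one over $\Lambda\g_+$, and $\xi^+\xi^-v$ is killed by $\g_0$
and $\g_+$. For $\zeta\in\g_-$, the vector $\zeta\xi^+\xi^-v$ is then killed by $\g_+$ and lies below the top degree, so it
is zero.

Let $x_1$ be the odd part of $x$ and $y_0$ the even part of $y$. The coordinates $h_1,\dots,h_N$ of $h(y_0x_1)$ in the basis
$(\xi_s)$ are odd polynomial functions on $W$. Their product is $\g_0$-invariant, as $\g_-$ is dual to $\g_+$. So
\[
\xi_1\cdots\xi_N\cdot(h_1\cdots h_N\otimes\epsilon)
\]
is a $\g$-invariant polynomial function on $W$ with values in $\End(U)$. At the point $(w,w^{-1})$ we have $h_t=0$, and
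$\xi_sh_t=\pm\delta_{st}$ by \eqref{homotopy}. By the Leibniz rule, the value of our function at this point is
$\pm\epsilon$. Finally, the invariants of a general linear superalgebra in mixed tensor powers are spanned by contractions
\cite{BR}. So $\epsilon$ is a linear combination of networks.
\end{proof}

\section{Negligible blocks}

\begin{lem}\label{blocks}
Let $\cc$ be a finite ribbon category and $e\in\Hom(A,\un)=\End(\id_\cc)$ an idempotent. If $\tr(e_X)=0$ for every simple
object $X$, then $e\colon A\to\un$ is negligible.
\end{lem}
\begin{proof}
We must show that $e\beta=0$ for every $\beta\colon\un\to A$. Replace $\beta$ by $(e\otimes\id)\Delta_A\beta$. Then $\beta$
factors through the image of $i_Y$ for an object $Y$ with $e_Y=\id_Y$, and we must show that $\varepsilon_A\beta=0$. All
composition factors of $Y$ have dimension zero.

Embed $\cc$ in its Drinfeld centre, which is a factorizable pivotal finite tensor category. By \cite{GR}, such a category in
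characteristic zero has a simple projective object $Q$ and a non-degenerate left modified trace $t$ on its projective
objects. Thus $t$ is cyclic, $t_{X\otimes Q}(g)=t_Q(\tr_Xg)$, and we may assume that $t_Q(\id)=1$.

Let $\Psi(X)=X\otimes Q$ for $X\in\cc$. Let $Z_i$ be the simple objects of $\cc$ and $P_i$ their projective covers. Since
$\Psi(Z_i)$ is projective, the epimorphism $\Psi(P_i)\to\Psi(Z_i)$ has a section. These sections define a morphism of exact
functors
\begin{equation}\label{psi}
\textstyle\bigoplus_i\Hom(P_i,-)\otimes\Psi(Z_i)\longrightarrow\Psi .
\end{equation}
It is invertible on simple objects, and hence invertible. In particular, by Yoneda's lemma, natural transformations with
source $\Psi$ lift along objectwise epimorphisms.

Choose a projective presentation $R'\xrightarrow{\partial}R\xrightarrow{\pi}\un\to0$ in $\cc$. Lift $\beta\pi$ to
$R\to Y^*\otimes Y$, and let $f\colon Y\otimes R\to Y$ be the corresponding morphism. For a natural section $s$ of
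$\Psi(-\otimes R)\to\Psi$, put $\vartheta(s)=t(\Psi(f)s_Y)$.

This number does not depend on $s$. Indeed, two sections differ by $\Psi(\id\otimes\partial)s'$ for a natural
$s'\colon\Psi\to\Psi(-\otimes R')$. By cyclicity, the forms $g\mapsto t(\Psi(g)s'_X)$ on
$\Hom(X\otimes R',X)=\Hom(R',X^*\otimes X)$ are dinatural in $X$. The exact functor $\Hom(R',-)$ preserves the coend
\cite[Section 5.1]{KL}, so they factor through $\Hom(R',A)$. There the image of $f(\id\otimes\partial)$ is
$\beta\pi\partial=0$.

We now compute $\vartheta$ in two ways. First take $s=\id\otimes\sigma$, where $\sigma$ is a section of $R\otimes Q\to Q$.
The partial trace property gives $\vartheta(s)=\varepsilon_A\beta$. Next take $s=\bigoplus s_i\otimes\id$ with respect to
\eqref{psi}, where $s_i$ is a natural section of $\Hom(P_i,-\otimes R)\to\Hom(P_i,-)$. Then
\[
\vartheta(s)=\sum_i\Tr\bigl(f_*s_i\mid\Hom(P_i,Y)\bigr)\,\dim Z_i=0,
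\]
since $\Hom(P_i,Y)=0$ unless $\dim Z_i=0$. Hence $\varepsilon_A\beta=0$.
\end{proof}

\end{document}
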